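# Ground-state energy of trapped two-dimensional charged bosons to second order at all couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons in a planar parabolic trap with $1/r$ repulsion of strength $\beta^3$. An explicit bound, valid for every $N$ and $\beta$, proves the scaling law $E\approx Nf(N\beta^3)$. The second term of the energy is then determined for $N\to\infty$ and $N\beta^3\to\infty$ at arbitrary relative rates. It is the sum of a positive edge energy, proportional to $N(N\beta^3)^{-10/21}$, and a negative local correlation energy. The resulting formula has a relative error $o(N^{-1/2})$, uniformly from the ideal gas to the classical limit.

PACS numbers: 05.30.Jp, 03.75.Hh

Experiments on trapped condensates have made the energy of a finite, confined Bose system a standard problem. For short-range forces the first corrections to the Thomas–Fermi picture are well understood, including the boundary layer at the edge of the cloud [1]. Coulomb forces are harder, because raising the coupling takes the system from a mean-field condensate to a classical cluster.

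For the planar $1/r$ problem, Gonzalez, Partoens, Matulis and Peeters [2] joined the weak- and strong-coupling series by Padé approximants. They estimated an error below 4% for $N\le210$ and observed an approximate scaling law. Kim and Zubarev [3] enclosed the three-dimensional energy to within $\pm8\%$. Proofs of second-order terms are available in separate limits: mean-field coupling [4], classical particles [5], and the dense homogeneous gas in three dimensions [6]. For electrons in three dimensions, the local density approximation was justified in Ref. [7], and the uniform gas was identified with jellium in Ref. [8]. None of these results covers a trapped Bose system at all couplings.

Here we treat the model of Ref. [2]. In oscillator units,

$$H=\frac12\sum_{i=1}^N(p_i^2+x_i^2)+\lambda\sum_{i<j}\frac1{|x_i-x_j|},\qquad\lambda=\beta^3,\quad g=N\lambda,$$

and $E$ denotes the ground-state energy. Write

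$$I[\rho]=\tfrac12\int|\nabla\sqrt\rho|^2,\qquad D(\rho,\nu)=\tfrac12\iint\frac{\rho(x)\nu(y)}{|x-y|},\qquad D(\rho)=D(\rho,\rho).$$

The minimum of the Hartree functional $I[\rho]+\frac12\int x^2\rho+\lambda D(\rho)$ at mass $N$ has the form $Nf(g)$.

**Theorem 1.** *For every $N$ and $\beta$,*

$$(1-\eta_N)Nf(g)\le E\le Nf(g),\qquad\eta_N=1.222\,N^{-1/2}+1.119\,N^{-1}.$$

The harmonic mean of these bounds has relative error at most $\eta_N/(2-\eta_N)$. This is below 3.9% for $N\ge300$ and below 0.63% for $N\ge10^4$.

For large $g$ the density approaches

$$b(x)=n\left(1-\frac{x^2}{R^2}\right)_+^{1/2},\qquad R^3=\frac{3\pi g}4,\qquad n=\frac{3N}{2\pi R^2},$$

whose potential energy is $\frac35NR^2$. Two corrections compete.

The first comes from the edge, where $I[b]$ diverges. Put $q_0(t)=(-t)_+^{1/2}$ and

$$\mathcal K[q]=\frac12\int\big((\sqrt q)'\big)^2+\frac23\int_0^\infty t^{3/2}q-\frac1{2\pi}\iint(q-q_0)(t)\,(q-q_0)(t')\ln|t-t'|.\tag1$$

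Let $K$ be the infimum over $q\ge0$ such that $q-q_0$ has compact support and zero integral. We show that $0<K<\infty$. The edge energy is $K\mathcal B$, where

$$\mathcal B=3\sqrt2\,(32/\pi^2)^{1/14}\,NR^{-10/7}.$$

The second correction comes from correlations. A *state* $\Gamma$ is a mixture of wave functions with arbitrary particle numbers. It has density $\rho$, kinetic energy $T$ and Coulomb energy $W=\langle\sum_{i<j}|x_i-x_j|^{-1}\rangle$. We impose no permutation symmetry, since passing to the square root of the symmetrized probability density cannot raise $T$. In the spirit of Ref. [7], define

$$F[\rho]=\inf_{\Gamma\text{ with density }\rho}\{T+\lambda(W-D(\rho))\},\qquad e_\lambda(n)=\inf_\chi\frac{F[n\chi^2]}{\int\chi^2}.\tag2$$

Here $\chi$ runs over real smooth functions of compact support such that the translates of $\chi^2$ by some square lattice sum to one. Thus $e_\lambda(n)$ is the energy per area of the uniform charged Bose gas. It depends on one function of one variable: $e_\lambda(n)=-n^2\phi(\lambda/\sqrt n)$. We show that $\phi$ is convex and that $\phi(s)\asymp\min(s^{4/3},s)$, where $\asymp$ means equality up to constant factors. Set

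$$\mathcal C=\int e_\lambda(b(x))\,d^2x\ \asymp\ -\min\big(g^{10/9},\,N^{1/2}g^{2/3}\big).$$

**Theorem 2.** *If $N\to\infty$ and $g\to\infty$, in any manner, then*

$$E=\tfrac35NR^2+K\mathcal B+\mathcal C+o(\mathcal B+|\mathcal C|).\tag3$$

*Moreover, $Nf(g)=\frac35NR^2+(K+o(1))\mathcal B$ as $g\to\infty$.*

**Corollary.** *As $N\to\infty$,*

$$\sup_{\beta>0}\frac{|E-Nf(g)-\mathcal C|}{E}=o(N^{-1/2}).\tag4$$

With $c_\infty=\lim_{s\to\infty}\phi(s)/s$, Eq. (3) contains three regimes.

| Coupling | Leading part of $E-\frac35NR^2$ |
|---|---|
| $1\ll g\ll N^{63/100}$ | $K\mathcal B\propto+Ng^{-10/21}$ |
| $N^{63/100}\ll g\ll N^{9/8}$ | $\mathcal C\asymp-g^{10/9}$ |
| $g\gg N^{9/8}$ | $-\frac67c_\infty\lambda N\sqrt n\approx-0.4451\,c_\infty N^{1/2}g^{2/3}$ |

The correction therefore changes sign at $g\asymp N^{63/100}$. Both crossovers are included in (3), and nothing is assumed about condensation or crystallization. The last line also shows that the order $N^{-1/2}$ in Theorem 1 is optimal.

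The classical fit used in Ref. [2], $E/\beta^2\approx1.062N^{5/3}-0.875N^{7/6}$, gives an independent check. Equation (3) yields $1.0624$ for the first coefficient. It yields $0.873$ for the second if $c_\infty$ is given the triangular-lattice value $1.9605$ [9].

The approximant $P_{6,3}$ of Ref. [2] does not extend to large $N$. In the notation and with the coefficients of that paper, $b_3q_3/|b_6|\to\frac12$. Hence $q_4$ turns negative, and the denominator acquires a positive zero.

Our results have limitations. Theorem 1 does not certify 4% for $N\le210$, and we give no rate in (3) or (4). The constant $K$ and the function $\phi$ are defined variationally and are not evaluated here. Monte Carlo energies of the periodic gas [10] are the natural numerical input for $\phi$, but the proofs do not use this identification.

## Appendix A: Bounds in terms of the Hartree energy

Constants $c,C>0$ are universal unless they carry a subscript. Let $\mu=\sum_i\delta_{x_i}$ and $N_\Gamma=\int\rho$. All states have finite $T$, $W$ and number variance. For a background $\nu$ put

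$$J(\Gamma;\nu)=W-2D(\rho,\nu)+D(\nu),\qquad X=J(\Gamma;\rho).$$

Then $J=X+D(\rho-\nu)$, and $J$ is affine in $\Gamma$. A subscript $u$ replaces the kernel $v=1/|x|$ by $u$. For a kernel with integrable Fourier transform,

$$J_u=\langle D_u(\mu-\nu)\rangle-\tfrac12u(0)N_\Gamma.\tag{A1}$$

We use the Hoffmann-Ostenhof inequality $T\ge I[\rho]$, which also holds pointwise for the energy densities.

*Proof of Theorem 1.* A product state gives the upper bound.

Let $\rho_H$ be the Hartree minimizer. It is unique and radial by strict convexity. The Hartree functional minus $\lambda D(\rho-\rho_H)$ is convex and has the same first variation at $\rho_H$, so it is also minimal there. Hence the ground state satisfies $E\ge Nf+\lambda J(\Gamma;\rho_H)$.

Write $\|\rho\|_s^2=\int|k|^{2s}|\hat\rho|^2d^2k/(2\pi)^2$, so that $D(\rho)=\pi\|\rho\|_{-1/2}^2$. Replace $\rho_H$ by the mean of its translates by $\pm a$. This does not raise $I$. It raises the trap energy by $Na^2/2$ and multiplies $\hat\rho_H$ by $\cos(k\cdot a)$. Use minimality, let $a\to0$ along each axis, and apply Fatou's lemma. The result is

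$$\pi\lambda\|\rho_H\|_{1/2}^2\le N.$$

The virial identity $Nf=2I[\rho_H]+\frac32\lambda D(\rho_H)$ and the Cauchy–Schwarz inequality then give $\pi\lambda\|\rho_H\|_0^2\le N(2f/3)^{1/2}$.

Take $u=e^{-m|x|}/|x|$ and $\sigma=\rho-\rho_H$. Drop $W_u\ge0$ and apply (A1) to the positive-definite kernel $v-u$:

$$J\ge-D_u(\rho_H)-2D_u(\sigma,\rho_H)+D_{v-u}(\sigma)-Nm/2.$$

Now complete the square in $\hat\sigma$, using

$$\hat u+\frac{\hat u^2}{\hat v-\hat u}=\frac{2\pi\big(\sqrt{k^2+m^2}+|k|\big)}{m^2}\le\frac{2\pi(m+2|k|)}{m^2}.$$

This gives

$$f-\frac EN\le\frac{(2f/3)^{1/2}}m+\frac2{m^2}+\frac{\lambda m}2.$$

For $m^2=2(2f/3)^{1/2}/\lambda$ the right side equals $(2\lambda)^{1/2}(2f/3)^{1/4}+\lambda(2f/3)^{-1/2}$. By (D1) below, $f\ge\frac35R^2$, so $N\lambda\le0.9132f^{3/2}$. Substitution gives $f-E/N\le\eta_Nf$. ∎

## Appendix B: Coulomb energy at given kinetic energy

Given $\lambda$ and a density bound $n$, define

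$$\xi=\max\{(\lambda n)^{-1/3},n^{-1/2}\},\qquad\omega=\frac\lambda\xi,\qquad\mathcal D(\Gamma;\nu)=\int\frac{\langle|\hat\mu-\hat\nu|^2\rangle}{|k|(1+\xi^2k^2)}\,d^2k.$$

Note that $n\xi^2=\max\{1,1/(\lambda\xi)\}$.

**Lemma 1.** *Let $0\le\nu\le n$ and $B=N_\Gamma+\int\nu$. Then*

$$0\le T+\lambda|J|+\lambda\mathcal D\le C(T+\lambda J)+C\omega B.\tag{B1}$$

*If $0<\varepsilon\le\frac12$ and $\lambda\xi\le c\varepsilon^2$, then also*

$$T+\lambda J\ge(1-\varepsilon)\big(T+\lambda D(\rho-\nu)\big)-C\varepsilon^{-1}\omega B.\tag{B2}$$

*Proof.* We use decompositions of the Fefferman–de la Llave type [11]. With $B_r$ the disc of radius $r$, take

$$h_0=1_{B_4},\qquad h_1=1_{B_1}-\tfrac141_{B_2}.$$

The function $h_1$ has mean zero. By scaling,

$$\frac1{|x-y|}=c_j\int_0^\infty\frac{dr}{r^4}\int d^2z\;h_j\Big(\frac{x-z}r\Big)h_j\Big(\frac{y-z}r\Big),\qquad c_j>0.$$

Let $u_j$ be the part $r<\xi$ and $v_j$ the rest. Both are positive definite, and $v_j(0)=C/\xi$. Large-argument Bessel asymptotics give

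$$\hat v_j(k)=\frac{c_j}{|k|}\int_{\xi|k|}^\infty|\hat h_j(p)|^2dp\asymp\frac1{|k|(1+\xi^2k^2)}.$$

Also $u_0\ge0$, $\int u_0=C\xi$, and $u_0\ge c/|x|$ for $|x|\le4\xi$. Dropping $W_{u_0}$ and using (A1),

$$J\ge c\mathcal D-CN_\Gamma(n\xi+1/\xi).\tag{B3}$$

To use the kinetic energy, fix $z$ and $r<\xi$, and put $h=h_1((\cdot-z)/r)$. Let $M$ be the number of particles in the disc $\Delta=z+B_{2r}$. Put $m=\langle M\rangle$ and $\Pi=\langle M(M-1)\rangle$, and let $\tau$ be $r^2$ times the kinetic energy in $\Delta$. With $Y=\sum_{i\ne j}h(x_i)h(x_j)$, we claim

$$\langle Y\rangle-\Big(\int\rho h\Big)^2\ge-C(\Pi^{1/2}+m)\tau^{1/2}.\tag{B4}$$

Fix which particles lie in $\Delta$, and fix the positions of the others. On $\Delta^M$ write $\psi=\psi_0+\psi_\perp$, with $\psi_0$ the constant part. The Poincaré constant of a product domain is that of one factor. Thus $\|\psi_\perp\|\le Cr\|\nabla\psi\|$, uniformly in $M$.

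Under the uniform measure, $Y$ has mean zero and mean square at most $2M(M-1)$. Furthermore $Y\ge-M$, and $Y=0$ if $M\le1$. Therefore

$$\langle\psi,Y\psi\rangle=2\,\mathrm{Re}\langle\psi_\perp,Y\psi_0\rangle+\langle\psi_\perp,Y\psi_\perp\rangle\ge-C\sqrt{M(M-1)}\,\|\psi\|\,\|\psi_\perp\|.$$

Summing and applying Cauchy–Schwarz gives $\langle Y\rangle\ge-C(\Pi\tau)^{1/2}$. The Poincaré inequality for $\sqrt\rho$ gives $(\int\rho h)^2\le Cm\tau$. This proves (B4) for $\tau\le1$. For $\tau>1$, the left side of (B4) is a variance minus $\int\rho h^2$, so it is at least $-m$.

Next,

$$\int\tau\,d^2z=Cr^4T,\qquad\int(\Pi+m^2)\,d^2z\le Cr^3S,\qquad S=W_{u_0}+D_{u_0}(\rho).$$

Integrating (B4) over $z$ and over $r<\xi$ gives $X_{u_1}\ge-C(\xi ST)^{1/2}$. By (A1),

$$S=X-X_{v_0}+2D_{u_0}(\rho)\le X+CN_\Gamma/\xi+2D_{u_0}(\rho).$$

Adding $X_{v_1}$ to $X_{u_1}$, we obtain, for any value of $\xi>0$,

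$$X\ge c\mathcal D(\Gamma;\rho)-CN_\Gamma/\xi-CT^{1/2}\big(N_\Gamma+\xi X_++\xi D_{u_0}(\rho)\big)^{1/2}.\tag{B5}$$

Now suppose $\lambda\xi\le c\varepsilon^2$, so that $\lambda^2\le\omega=\lambda^2\xi^2n$. Insert $D_{u_0}(\rho)\le C\xi n\int\nu+2D(\rho-\nu)$ in (B5) and apply Young's inequality. The term containing $X_+$ is at most $\varepsilon\lambda X_+$ and can be absorbed. We find

$$\lambda X\ge c\lambda\mathcal D(\Gamma;\rho)-\varepsilon T-\varepsilon\lambda D(\rho-\nu)-C\varepsilon^{-1}\omega B,$$

which implies (B2).

Take $\varepsilon=\frac12$ and use $\mathcal D(\Gamma;\nu)\le\mathcal D(\Gamma;\rho)+CD(\rho-\nu)$. Then

$$\tfrac12T+\lambda J\ge c\lambda\mathcal D-C\omega B.$$

When $\lambda\xi>c/4$, the same inequality follows from (B3). It implies (B1). ∎

## Appendix C: Localization and the uniform gas

We need three operations on states.

* *Superposition.* For independent states, $\rho$, $T$ and $X$ add.
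* *Poisson filling.* A Poisson number of particles in one orbital gives a state with any prescribed density $p$, with $T=I[p]$ and $X=0$. Superposing it leaves $J$ unchanged if $p$ is also added to the background.
* *Localization by $\chi$, with $|\chi|\le1$.* For each subset $S$ of the particles, multiply $\psi$ by $\prod_{i\in S}\chi(x_i)\prod_{i\notin S}(1-\chi(x_i)^2)^{1/2}$ and trace out the particles not in $S$. The resulting mixture has density $\chi^2\rho$. Its pair density is multiplied by $\chi^2(x)\chi^2(y)$. Its kinetic energy is $\frac12\sum_i\|\nabla_i(\chi(x_i)\psi)\|^2$.

Given $\varepsilon>0$, fix $\chi$ as in (2), for the unit lattice and supported in $B_1$, with $\theta=\int\chi^4\ge1-\varepsilon$. Put $\chi_z=\chi((\cdot-z)/\ell)$, and let $\Gamma_z$ be the state localized by $\chi_z$. We write $\mathrm{Av}$ for the average over $\ell_0\le\ell\le\Lambda\ell_0$ with weight $d\ell/(\ell\ln\Lambda)$. Sliding cells go back to Ref. [12], and averaging over their sizes to Ref. [13].

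**Lemma 2.** *There is a $\Lambda$, depending only on $\varepsilon$ and $\chi$, such that for $\ell_0\ge\xi$*

$$\mathrm{Av}\int\frac{d^2z}{\ell^2}\big[T(\Gamma_z)+\lambda J(\Gamma_z;\chi_z^2\nu)\big]\le T+\lambda J+\varepsilon\lambda(|J|+\mathcal D)+C_\varepsilon N_\Gamma/\ell_0^2.$$

*Proof.* The kinetic terms integrate to $T+N_\Gamma\int|\nabla\chi|^2/(2\ell^2)$. The Coulomb terms integrate to $\theta(J-J_w)$, where

$$w(x)=\frac{1-a(x/\ell)}{|x|},\qquad a(x)=\theta^{-1}\int\chi^2(y)\chi^2(y+x)\,d^2y.$$

We have $w(0)=0$ and $\hat w(k)=2\pi G(\ell k)/|k|$, with

$$G(k)=1-\int\frac{|k|}{|k-p|}\,\hat a(p)\,\frac{d^2p}{(2\pi)^2}.$$

The function $G$ is bounded and tends to $1$ as $k\to0$. It is $O(k^{-2})$ at infinity, because $\hat a$ is an even Schwartz function and $a(0)=1$. Hence $G\ge-C_\varepsilon\min(k^2,k^{-2})$, and

$$\mathrm{Av}\,G(\ell k)\ge-\frac{C_\varepsilon}{(1+\xi^2k^2)\ln\Lambda}.$$

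For large $\Lambda$, (A1) gives $\mathrm{Av}\,J_w\ge-\varepsilon\mathcal D$. ∎

**Lemma 3.** *We have $e_\lambda(n)\asymp-\omega n$, and $e_\lambda$ has Lipschitz constant at most $C\omega$ on $[0,2n]$. For $n'\le n$ and $\ell_0\ge\xi$,*

$$\mathrm{Av}\,\ell^{-2}F[n'\chi_z^2]\le e_\lambda(n')+C\varepsilon\omega n+C_\varepsilon n/\ell_0^2.\tag{C1}$$

*Proof.* The bound $e_\lambda(n)\ge-C\omega n$ is (B1) with $\nu=\rho$.

For the opposite bound we use a Bogoliubov trial state, as in Ref. [14]. Fix a cell function with $\theta\ge\frac12$. Let $P$ project onto $|k|\le k_0$, and put $n_0=n-k_0^2/4\pi$. Take the quasi-free state with condensate $\sqrt{n_0}\chi_z$, normal part $\chi_zP\chi_z$ and pairing part $-\sqrt2\chi_zP\chi_z$. It is admissible because $\chi_zP\chi_z\le1$, and its density is $n\chi_z^2$. By Wick's theorem, its pair density minus $\rho(x)\rho(y)$ is

$$\chi_z^2(x)\chi_z^2(y)\big[-2(\sqrt2-1)n_0P(x-y)+3P(x-y)^2\big].$$

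As $\ell\to\infty$ this gives

$$e_\lambda(n)\le\frac{k_0^4}{16\pi}+\theta\lambda\big[-(\sqrt2-1)n_0k_0+Ck_0^3\big].$$

Choose $k_0=c/\xi$ with $c$ small. Then $k_0^2\le c^2n$ and $k_0^3\le c^3\lambda n$, so the right side is at most $-c'\omega n$.

Dilation gives $e_\lambda(n)=-n^2\phi(\lambda/\sqrt n)$. The function $\phi$ is convex, being a supremum of affine functions. The two-sided bounds give $0\le s\phi'(s)\le\phi(2s)\le C\phi(s)$, which yields the Lipschitz bound.

To prove (C1), choose a cell and a state within $\delta<\omega n$ of the infimum defining $e_\lambda(n')$. Superpose its translates over a square of area $\mathcal A$. Then $T+\lambda X\le(e_\lambda(n')+\delta)\mathcal A$, and (B1) gives $\lambda(|X|+\mathcal D)\le C\omega n\mathcal A$.

Apply Lemma 2 with $\nu=\rho$. For interior $z$ the bracket is at least $F[n'\chi_z^2]$. For $z$ near the boundary it is at least $-C\omega n\ell^2$, by (B1). Divide by $\mathcal A$, let $\mathcal A\to\infty$, and then let $\delta\to0$. ∎

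## Appendix D: The edge layer

The classical formula for the potential of a flattened ellipsoid gives $\frac12x^2+\lambda v*b=R^2+\zeta$. Here $\zeta=0$ for $|x|\le R$, and outside the disc

$$\zeta=\frac{R^2}\pi\big[s-(1-s^2)\arctan s\big]>0,\qquad s=(x^2/R^2-1)^{1/2}.$$

Also $\lambda D(b)=\frac25NR^2$. For every density of mass $N$ it follows that

$$\tfrac12\int x^2\rho+\lambda D(\rho)=\tfrac35NR^2+\int\zeta\rho+\lambda D(\rho-b).\tag{D1}$$

Introduce

$$\alpha=n\sqrt{2/R},\qquad d=(2\pi\lambda\alpha)^{-2/7}=(\pi^2/32R)^{1/7},\qquad t=\frac{x^2-R^2}{2Rd}.$$

Then $b=\alpha d^{1/2}q_0(t)$ and $\mathcal B=2\pi R\alpha d^{-1/2}$. For radial integrands, $d^2x=2\pi Rd\,dt$. These relations are exact. For bounded $t$ we also have $\zeta=(1+o(1))\frac23d^{-2}t_+^{3/2}$ as $R\to\infty$.

*Upper bound.* For $q$ admissible in (1), the density $\rho_*=\alpha d^{1/2}q(t)$ has mass $N$. The mean of $1/|x-x'|$ over two circles in the layer is $(\pi R)^{-1}[\ln(8R/d|t-t'|)+o(1)]$. Its constant part drops out because $\int(q-q_0)=0$. Thus

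$$I[\rho_*]+\int\zeta\rho_*+\lambda D(\rho_*-b)=(\mathcal K[q]+o(1))\mathcal B.\tag{D2}$$

Clearly some admissible $q$ has finite energy, so $K<\infty$.

*A larger class of profiles.* Extend $\mathcal K$ to all $q\ge0$ with $\sqrt q\in H^1_{\rm loc}$ by writing its last term as

$$\sup_{U\in C_c^\infty(\mathbb R^2)}\Big\{\int(q-q_0)(t)\,U(t,0)\,dt-\frac14\int|\nabla U|^2\Big\}.\tag{D3}$$

This is $\frac12\|q-q_0\|^2_{\dot H^{-1/2}}$, and it agrees with (1) on admissible profiles. We claim that $\mathcal K[q]\ge K$ still holds.

Suppose $\mathcal K[q]<\infty$. Put $\sigma=q-q_0$ and $m(t)=-\int_t^\infty\sigma$. Then (D3) equals

$$\frac1{4\pi}\iint\frac{|m(t)-m(t')|^2}{|t-t'|^2},$$

and $m=O(t^{-3/2})$ at $+\infty$. Restricting this integral to $t<-1$ and $|t|<t'<2|t|$ shows that $\int m^2/(1+|t|)<\infty$.

Let $\eta(t)$ be a smooth cutoff on the scale $L$, equal to $0$ below $-2L$ and to $1$ above $-L$. It satisfies

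$$\int\frac{|\eta(t)-\eta(t')|^2}{|t-t'|^2}\,dt'\le\frac C{L+|t|}.$$

By dominated convergence, $\eta m\to m$ in $\dot H^{1/2}$ as $L\to\infty$.

As $t\to-\infty$, the oscillation of $\sqrt q$ on unit intervals tends to zero. Smooth unit-scale averages of $\sigma$ stay bounded, by (D3). Hence $\sqrt q-\sqrt{q_0}\to0$, and so $\sigma=o(|t|^{1/4})$ and $m=o(|t|^{5/4})$. On $[-2L,-L]$ the profile $q_L=q_0+(\eta m)'$ therefore obeys

$$q_L=q_0+o(L^{1/4}),\qquad q_L'=(1-\eta)q_0'+\eta q'+o(L^{-3/4}).$$

It is positive there, and its kinetic energy on $t<-L$ tends to zero. Thus $\mathcal K[q_L]\to\mathcal K[q]$.

Now multiply $q_L$ by the square of a smooth cutoff that vanishes beyond $2L'$ and equals one below $L'$. Return the lost mass, which is $O(L'^{-3/2})$, through a fixed smooth bump in $[-2,-1]$. The change in the primitive tends to zero in $H^1$ as $L'\to\infty$. The kinetic energy rises by at most $o(1)$, since it is subadditive in $q$. The new profile is admissible, which proves the claim.

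*Lower bound.* Let $\rho=\alpha d^{1/2}q_R(t)$ be radial densities with $I[\rho]+\int\zeta\rho\le C\mathcal B$ and $R\to\infty$. Then $\sqrt{q_R}$ is bounded in $H^1_{\rm loc}$. Along a subsequence it converges, weakly and locally uniformly, to some $\sqrt q$.

Take $U$ supported in $|t|<A$, and define $\tilde U(x,x_3)=d^{-2}U(t,x_3/d)$ on $\mathbb R^3$. Put

$$L_1=\int_{|t|<A}\big(\tfrac12|\nabla\sqrt\rho|^2+\zeta\rho\big),\qquad L_2=\int(\rho-b)\tilde U(x,0)-\frac1{8\pi\lambda}\int_{\mathbb R^3}|\nabla\tilde U|^2.$$

The ratio $L_2/\mathcal B$ converges to the expression in braces in (D3). By lower semicontinuity and the claim, we can choose $A$ and $U$ so that

$$\liminf\,(L_1+L_2)/\mathcal B\ge K-\varepsilon,\qquad\lim L_2/\mathcal B\ge0.\tag{D4}$$

For any planar charge $\sigma$ and any test function $\Phi$ on $\mathbb R^3$, the Dirichlet principle reads

$$\lambda D(\sigma)\ge\int\sigma\Phi-\frac1{8\pi\lambda}\int|\nabla\Phi|^2.\tag{D5}$$

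Apply (D4) and (D5) to $\rho_H$. Together with (D1) and (D2), this proves the expansion of $f$ in Theorem 2.

Finally, $K>0$. Otherwise the same compactness argument would give a profile with $\mathcal K[q]=0$. Such a profile would be both constant and equal to $q_0$.

## Appendix E: Energy of the trapped system

Put $\mathcal M=\mathcal B+\omega N$. By Lemma 3, $\mathcal M\asymp\mathcal B+|\mathcal C|$. In the limit of Theorem 2,

$$\xi=o(R),\qquad n=o(\mathcal M),\qquad\mathcal M=o(\lambda N^2/R).$$

For any state define

$$\mathcal R(\Gamma)=T+\int\zeta\rho+\lambda J(\Gamma;b).$$

For an $N$-particle state, $\langle H\rangle=\frac35NR^2+\mathcal R$.

Fix a small $\varepsilon$. Take $\chi$ and $\Lambda$ from Lemma 2, and set $\Lambda\ell_0=\varepsilon^3R$. Let $\Omega=\{b\ge2\varepsilon n\}$. Within distance $O(\varepsilon^3R)$ of a point of $\Omega$, the function $b$ varies by $O(\varepsilon^2n)$. All $o(\cdot)$ symbols below refer to fixed $\varepsilon$.

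### Lower bound

Let $\Gamma$ be the ground state. It is unique, so its density is radial. Theorem 1 and (D2) give $\mathcal R\le C\mathcal B$. By (B1),

$$T+\int\zeta\rho+\lambda|J|+\lambda\mathcal D\le C\mathcal M.\tag{E1}$$

Put $\sigma=\rho-b$. For a fixed test function $\varphi$, (E1) gives

$$\Big|\int\sigma(x)\,\varphi\big((x-y)/R\big)\,d^2x\Big|\le C_\varphi(R\mathcal D)^{1/2}=o(N),\tag{E2}$$

uniformly in $y$. Lemma 2 gives

$$\mathcal R\ge\mathrm{Av}\int\frac{d^2z}{\ell^2}\,\mathcal R_z-C\varepsilon\mathcal M-o(\mathcal M),$$

$$\mathcal R_z=T(\Gamma_z)+\int\zeta\chi_z^2\rho+\lambda J(\Gamma_z;\chi_z^2b).$$

Choose finitely many smooth weights $\varphi_j\ge0$, fixed as functions of $z/R$. Their supports meet $\Omega$ and have diameter at most $\varepsilon^3R$. Their sum $\vartheta$ is at most one and equals one on $\Omega$.

*Bulk cells.* Write $\langle\cdot\rangle_j$ for the normalized average over $z$ with weight $\varphi_j$. Put $\sigma_j(y)=\langle\sigma(z+y)\rangle_j$. By (E2), $|\sigma_j|+R|\nabla\sigma_j|=o(n)$.

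Pick $z_j\in\operatorname{supp}\varphi_j$ and set $n_j=b(z_j)+\varepsilon n$. For $z\in\operatorname{supp}\varphi_j$ and $|y|\le\ell$, the function

$$p_z(y)=n_j-b(z+y)-\sigma_j(y)$$

lies between $\varepsilon n/2$ and $2\varepsilon n$, and its gradient is at most $C_\varepsilon n/R$.

Translate $\Gamma_z$ to the origin and superpose the Poisson state of density $\chi_0^2p_z$. This costs kinetic energy at most $C_\varepsilon n$. Then mix these states over $z$ with weight $\varphi_j$. (Translation averages also underlie Ref. [8].) The mixture has density exactly $n_j\chi_0^2$. Since $J$ is affine in the state, the mixture has

$$X=\big\langle J\big(\Gamma_z;\chi_z^2[b+\sigma_j(\cdot-z)]\big)\big\rangle_j=\big\langle J(\Gamma_z;\chi_z^2b)\big\rangle_j-D(\chi_0^2\sigma_j).$$

The last term is nonpositive, so definition (2) gives $\langle\mathcal R_z\rangle_j\ge\ell^2e_\lambda(n_j)-C_\varepsilon n$. Sum over $j$, using the Lipschitz bound and $e_\lambda\le0$:

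$$\int\frac{d^2z}{\ell^2}\,\vartheta\,\mathcal R_z\ge\mathcal C-C\varepsilon\mathcal M-o(\mathcal M).\tag{E3}$$

*Outer cells.* Cells with $\vartheta(z)<1$ lie in the region $b\le3\varepsilon n$. By (E2), the mass of $\rho+b$ in this region is at most $C\varepsilon^3N+o(N)$. Passing to a subsequence, we may assume that either $\mathcal B/\mathcal M\to0$ or $\mathcal B/\mathcal M$ stays bounded away from zero.

In the first case, (B1) bounds the outer contribution below by $-C\varepsilon^3\mathcal M-o(\mathcal M)$, which suffices.

In the second case $g=O(N^{63/100})$, so $\lambda\xi\asymp g^{8/9}/N\to0$. Then (B2) applies in each outer cell. Up to a total error $C\varepsilon^2\mathcal M+o(\mathcal M)$, we may replace $\mathcal R_z$ by the nonnegative quantity

$$(1-\varepsilon)\Big[I[\chi_z^2\rho]+\int\zeta\chi_z^2\rho+\lambda D(\chi_z^2\sigma)\Big].$$

By (E1), the bound (D4) holds for $\rho$ along a further subsequence. Every cell that meets the layer $|t|<A$ has $\vartheta(z)=0$. The first two terms in the bracket therefore integrate to at least $L_1$.

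For the third term, use (D5) with $\Phi=\chi_z^2\tilde U$. We have $\int\chi_z^4\,d^2z/\ell^2=\theta$, and the cross terms in $|\nabla\Phi|^2$ integrate to zero over $z$. The third term thus contributes at least $\theta L_2-O(\mathcal Bd^2/\ell^2)$.

In both cases the outer cells contribute at least $K\mathcal B-C\varepsilon\mathcal M-o(\mathcal M)$. Adding (E3) and letting $\varepsilon\to0$ proves the lower bound in (3).

### Upper bound

Choose $q$ with $\mathcal K[q]\le K+\varepsilon$, and let $\rho_*$ be as in (D2). For large $R$, $\rho_*=b$ on all cells centred in $\Omega$.

Let $z_j$ be the points of a shifted lattice $\ell\mathbb Z^2$ that lie in $\Omega$, and put $n_j=b(z_j)-\varepsilon n$. Average over the shift and over $\ell$, and apply Lemma 3. For some choice of both,

$$\sum_jF[n_j\chi_{z_j}^2]\le\mathcal C+C\varepsilon\mathcal M+o(\mathcal M).$$

Superpose nearly optimal states for these cells and the Poisson state of density $p=\rho_*-\sum_jn_j\chi_{z_j}^2$. On the cells, $p\ge\varepsilon n/2$ and $|\nabla p|\le C_\varepsilon n/R$. Hence $I[p]\le I[\rho_*]+o(\mathcal M)$. The resulting state has density $\rho_*$ and satisfies

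$$\mathcal R\le K\mathcal B+\mathcal C+C\varepsilon\mathcal M+o(\mathcal M).\tag{E4}$$

It remains to fix the particle number $M$, whose mean is $N$. Each cell state may be taken no worse than the Poisson state of the same density. Then (B1), with its own density as background, gives $\lambda\mathcal D\le C\omega n\ell^2+C_\varepsilon n$. Testing with a smooth function equal to one on the cell bounds its number variance by $C\ell\mathcal D$. Variances add, so

$$\frac\lambda R\operatorname{Var}M\le C\frac\ell R\,\omega N+\frac{\lambda N}R+o(\mathcal M)\le C\varepsilon^3\mathcal M+o(\mathcal M).$$

By Chebyshev's inequality, $k=|M-N|$ satisfies $\lambda k^2/R\le\varepsilon^2\mathcal M$ except with probability $O(\varepsilon)$. By (B1), the exceptional sectors contribute at least $-C\varepsilon\mathcal M-o(\mathcal M)$ to $\mathcal R$. Some sector with $\lambda k^2/R\le\varepsilon^2\mathcal M$ therefore obeys (E4), with a larger $C$. It then obeys (E1) as well, and $k=o(N)$.

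For this sector put $\sigma=\rho-b$. Let $p$ be either $b/N$ or a fixed smooth probability density on the scale $R$, supported in $B_{R/2}$. Both choices satisfy $\|p\|_{-1/2}^2+\xi^2\|p\|_{1/2}^2\le C/R$. Hence

$$2\lambda k|D(\sigma,p)|+\lambda k^2D(p)\le C(\lambda\mathcal D)^{1/2}(\lambda k^2/R)^{1/2}+C\lambda k^2/R\le C\varepsilon\mathcal M.\tag{E5}$$

If $M<N$, add $k$ independent particles with the smooth density $p$. This raises $T$ by $Ck/R^2=o(\mathcal M)$. It raises $\lambda J$ by at most the left side of (E5).

If $M>N$, delete $k$ particles at random and put $s=N/M$. This lowers $T$ and $\int\zeta\rho$. The new pair energy is at most $s^2W$, so the new $J$ is at most

$$s^2J(\Gamma;b/s)=s^2\big[J-2kD(\sigma,b/N)+k^2D(b/N)\big].$$

By (E1) and (E5), $\lambda J$ rises by at most $C\varepsilon\mathcal M+o(\mathcal M)$.

In either case we obtain an $N$-particle state satisfying (E4). Letting $\varepsilon\to0$ completes the proof of Theorem 2. ∎

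### Uniformity in the coupling

For large $N$, Theorem 1 gives $E\ge cN\max(1,g^{2/3})$.

If $g\ge N^{1/2}$, Theorem 2 bounds the relative error in (4) by $o(N^{-1/2}+g^{-8/7})=o(N^{-1/2})$. This is uniform, because the theorem holds along every sequence.

If $g\le N^{1/2}$, then $T\le CN$. This follows from (B1) and (D2) for large $g$, and from $T\le E$ for bounded $g$. The Gagliardo–Nirenberg inequality gives $\|\rho\|_0^2\le CNT\le CN^2$. Now use (B5) with the free length $\xi=N^{-1/4}$ and $D_{u_0}(\rho)\le C\xi\|\rho\|_0^2$. It gives $X\ge-CN^{5/4}$. Since $E\ge Nf+\lambda X$,

$$0\le Nf-E\le CgN^{1/4}.$$

Also $|\mathcal C|\le Cg^{10/9}$. The relative error in this range is therefore $O(N^{-7/12})$, which proves (4). ∎
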